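\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kPath}{\textsc{$k$-Path}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Turing Kernelization for Finding Long Paths\\ Without Graph Structure Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen, Pilipczuk, and Wrochna proved that \kPath has a polynomial Turing kernel on every graph class that excludes a topological minor, and also on graphs given with a small modulator to such a class. Their proof rests on the structure theorems of Robertson and Seymour and of Grohe and Marx, on circumference bounds for triconnected graphs, and on unbreakable tree decompositions.

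We give a short proof of both results, with the same bounds on running time and oracle calls, that uses none of these tools. From graph theory it needs only Menger's theorem and two classical theorems of Mader. The main step is an exchange argument for a greedily chosen sequence of disjoint cycles.
\end{abstract}

\section{Introduction}

Imagine an algorithm that has to search a huge graph for a path on $k$ vertices. It has only polynomial time, but it may consult a helper who solves any instance at once, provided that the instance is short. The whole graph is too large to show to the helper. The algorithm can, however, look for a region of moderate size that is attached to the rest of the graph through a few vertices, ask in which ways a path could cross that region, and discard a vertex that none of these crossings needs. While such regions can be found the graph keeps shrinking, and in the end it fits into a single question. The strategy therefore succeeds if every large graph either has such a region or is certain to contain the path.

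If all its questions have size polynomial in $k$, an algorithm with such a helper is called a \emph{polynomial Turing kernel}. To our knowledge it is still open whether \kPath, the problem of detecting a path on $k$ vertices, has one on general graphs; see~\cite{HKSWW} for the surrounding theory. Jansen~\cite{Jansen} found such kernels for planar, bounded-degree, claw-free, and $K_{3,t}$-minor-free graphs. Jansen, Pilipczuk, and Wrochna~\cite{JPW} then covered every class that excludes a topological minor. Their proof, the only one we know of, goes deep into the theory of graph minors. We show that this theory is not needed.

\subparagraph{Our results}
We give new proofs of the two main theorems of~\cite{JPW}. Here $n$ and $m$ are the numbers of vertices and edges of the input graph.

\begin{theorem}\label{thm:main}
Fix a graph $H$. On $H$-topological-minor-free graphs, \kPath has a polynomial Turing kernel that takes time $k^{\Oh_H(1)}n^2m$ and makes $k^{\Oh_H(1)}n$ oracle calls.
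\end{theorem}

\begin{theorem}\label{thm:modulator}
Fix a graph $H$. If the input graph $G$ comes with a set $M\subseteq V(G)$ such that $G-M$ is $H$-topological-minor-free, then \kPath has a Turing kernel of size polynomial in $k+|M|$.
\end{theorem}

Both follow from one combinatorial statement.

\begin{theorem}\label{thm:structure}
For every graph $H$ there are an integer $h\ge1$ and a polynomial $f$ with the following property. Let $G$ be an $H$-topological-minor-free graph with no path on $k$ vertices, let $R\subseteq V(G)$, and let $p\ge1$ be an integer. If every set $A\subseteq V(G)\setminus R$ with at most $h$ neighbors has at most $p$ vertices, then $|V(G)|\le f(k+p+|R|)$.
\end{theorem}

\subparagraph{Techniques}
In~\cite{JPW}, the region to be reduced comes from a tree decomposition of constant adhesion and polynomial width. Its existence is proved by refining the structure theorems for excluded minors~\cite{RS17} and topological minors~\cite{GM}, and by bounding the bags with theorems on long cycles in triconnected graphs~\cite{CYZ,Shan}. The decomposition is then approximated with the algorithm of Cygan et al.~\cite{CLPPS}.

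Our proof of Theorem~\ref{thm:structure} goes as follows. A depth-first search shows that it is enough to hit, with polynomially many vertices, the cycles that are joined to $R$ by many disjoint paths. This in turn reduces to bounding the number of disjoint heavy cycles, for suitably chosen vertex weights. We pick such cycles greedily, heaviest first. If there are many, then their weights, being less than $k$, decrease slowly along some long initial part $C_1,\dots,C_t$ of the sequence. An exchange argument shows that there are only $\Oh(t)$ disjoint paths between these cycles, with an absolute hidden constant. By Mader's theorem on disjoint paths, $\Oh(t)$ vertices separate the cycles from each other. But each cycle sends many disjoint paths towards $R$, and these produce a topological minor that is too dense.

The closest earlier argument is the proof by Segal and Verstraete~\cite{SV} that $15$-tough graphs have cycles of polynomial length. They too join disjoint cycles by disjoint paths, and use the same consequence of Mader's theorem. They merge cycles in rounds, with the help of the Mader matroid and Rado's theorem, whereas we make a single greedy choice. Our graphs need not be tough, and we do not use their results.

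The algorithmic frame is not new. The win/win strategy and the reduction rule come from~\cite{Jansen,JPW}, and the rerouting step for the modulator adapts the guard argument of~\cite{JPW}. The two lemmas of Section~\ref{sec:prelims} are known~\cite{Kim,FV}. Depth-first search is a standard tool for graphs without long paths~\cite{Bodlaender}, and so is the use of two crossing paths to lengthen a cycle. We prove all of these steps in full.

\subparagraph{Organization}
Section~\ref{sec:prelims} collects the tools. Section~\ref{sec:turing} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}, which is proved in Section~\ref{sec:topological}. Section~\ref{sec:modulator} treats the modulator.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Graphs are finite, simple, and undirected, and \emph{disjoint} means vertex-disjoint. A \emph{$k$-path} is a path on $k$ vertices, and an \emph{arc} is a subpath of a cycle. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A set is \emph{connected} if it is nonempty and induces a connected subgraph. We often identify a subgraph with its vertex set.

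An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last; it may be a single vertex. By Menger's theorem, either there are $j$ disjoint $A$--$B$ paths, or some set of fewer than $j$ vertices meets every path from $A$ to $B$.

\paragraph{Two theorems of Mader.}
Throughout the paper $H$ is fixed and $r=\max(|V(H)|,2)$. An $H$-topological-minor-free graph contains no subdivision of $K_r$.

\begin{theorem}[\cite{Mader67}]\label{thm:density}
There is an integer $c=c(r)\ge1$ such that every graph $J$ that contains no subdivision of $K_r$ has at most $c|V(J)|$ edges.
\end{theorem}

Given a family of disjoint vertex sets, a \emph{link} is a path that has its ends in two different sets of the family and no internal vertex in any of them. The following is the usual covering form of Mader's $\mathcal S$-paths theorem; see~\cite{Schrijver} for a short proof of that theorem and~\cite{CGGGLS} for this form.

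\begin{theorem}[\cite{Mader78}]\label{thm:links}
If the maximum number of disjoint links is $\nu$, then some set of at most $2\nu$ vertices meets every link.
\end{theorem}

\paragraph{Two counting lemmas.}
The first lemma is a standard argument (cf.~\cite{Kim}). It is the only place where the excluded topological minor is used.

\begin{lemma}\label{lem:sparse}
Let $G$ be $H$-topological-minor-free and let $Y\subseteq V(G)$. If $D_1,\dots,D_s$ are disjoint connected subsets of $V(G)\setminus Y$, each with at least $r$ neighbors in $Y$, then $s\le c|Y|$.
\end{lemma}
\begin{proof}
Start with the edgeless graph $J$ on $Y$. For $i=1,\dots,s$, add to $J$ an edge between two neighbors of $D_i$ in $Y$ that are not yet adjacent in $J$. This edge can be routed through $D_i$, so $J$ is always a topological minor of $G$. In particular $J$ never contains $K_r$, so the required pair always exists. In the end $s=|E(J)|\le c|Y|$ by Theorem~\ref{thm:density}.
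\end{proof}

The second is a weak form of a lemma of Fomin and Villanger~\cite{FV}.

\begin{lemma}\label{lem:list}
In any graph, a vertex $v$ lies in at most $(q+h)^h$ connected sets $D$ with $|D|\le q$ and $|N(D)|\le h$. These sets can be listed in time $\Oh((q+h)^{h+1}(n+m))$.
\end{lemma}
\begin{proof}
Order the vertices, and grow a set from $\{v\}$ as follows. In each step, take the first neighbor of the current set that has not been rejected, and either add it or reject it. Stop when there is no such neighbor. Adding exactly the vertices of $D$ produces $D$ in at most $q+h-1$ steps, of which at most $h$ are rejections. So $D$ is determined by the positions of the rejections. There are at most $(q+h)^h$ choices for these, and we can try them all.
\end{proof}

\section{Turing kernels}\label{sec:turing}

In this section we assume Theorem~\ref{thm:structure} and prove Theorem~\ref{thm:main}. Let $h$ and $f$ be as in Theorem~\ref{thm:structure}, where we may take $f$ to have nonnegative integer coefficients. Hidden constants may depend on $H$.

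\subsection{Definitions and the auxiliary problem}

A \emph{polynomial Turing kernel} for a parameterized problem is a polynomial-time algorithm for it that may call an oracle on instances whose size and parameter are polynomial in the parameter of the input. As in~\cite{JPW}, we let the oracle answer questions in NP, since each such question can be translated into one \kPath instance of polynomial size.\footnote{One may also insist that the translated instances be $H$-topological-minor-free. Unless $H$ is planar with maximum degree at most three, the class contains all planar cubic graphs, on which \textsc{Hamiltonian Path} is NP-complete~\cite{GJT}. In the remaining case the class has bounded treewidth~\cite{RS5}, and dynamic programming solves \kPath with no oracle.}

\begin{definition}
Let $A\subseteq V(G)$. A \emph{pattern} is a tuple $(j;E_1,\dots,E_b)$, where $j\ge1$ and each $E_i$ is a set of at most two vertices outside $A$. A \emph{realization} of it \emph{in $A$} is a sequence of paths $P_1,\dots,P_b$ such that every vertex of $E_i$ is an end of $P_i$, and the sets $V(P_i)\setminus E_i$ are nonempty disjoint subsets of $A$ with $j$ vertices in total.
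\end{definition}

Whether a pattern has a realization in $A$ is a question in NP, and the answer depends only on $G[N[A]]$.

\subsection{The reduction rule}

An \emph{$A$-traverse} of a path $P$ is a maximal subpath of $P$ inside $A$, extended by its at most two neighbors on $P$. If $P$ meets $A$, then its $A$-traverses $P_1,\dots,P_b$ realize the pattern
\[
\bigl(|V(P)\cap A|;\ V(P_1)\setminus A,\ \dots,\ V(P_b)\setminus A\bigr).
\]
Replacing them by any other realization of this pattern in $A$ gives a path with the same number of vertices. Put $\mu(k,d)=2hk^2(d+1)^{4h}$.

\begin{lemma}\label{lem:reduce}
Let $G$ be any graph, and let $A\subseteq V(G)$ satisfy $|N(A)|\le d$ and $|A|>\mu(k,d)$. Given $G[N[A]]$, in time $|A|^{\Oh(1)}$ and with $|A|^{\Oh(1)}$ oracle calls about this graph, we can find a vertex $v\in A$ with the following property: if $G$ has a $k$-path with at most $2h$ $A$-traverses, then $G-v$ has a $k$-path.
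\end{lemma}
\begin{proof}
Consider the patterns with $j\le k$, $1\le b\le 2h$, and all $E_i\subseteq N(A)$. There are at most $\mu(k,d)/k$ of them. If we fix one realization in $A$ for each pattern that has one, we use at most $\mu(k,d)<|A|$ vertices of $A$. Hence there is a vertex $v\in A$ such that each of these patterns that is realizable in $A$ is also realizable in $A\setminus\{v\}$. We find one by asking the oracle about every pattern, for $A$ and for each set $A\setminus\{v\}$. A $k$-path as in the statement either avoids $A$, or its traverses can be replaced by paths that avoid $v$.
\end{proof}

\subsection{Finding a set to reduce}

\begin{definition}
Given a graph $G$ and a set $R\subseteq V(G)$, a \emph{pocket} is a set $A\subseteq V(G)\setminus R$ with $|N(A)|\le h$.
\end{definition}

\begin{lemma}\label{lem:find}
Let $k,p\ge1$ and $q=f(k+2^hp+h+1)$. Suppose that $G$ is $H$-topological-minor-free, $R\subseteq V(G)$, and $|V(G)|>f(k+2^hp+|R|)$. In time $(p+q)^{\Oh(1)}n(n+m)$ we can either find a pocket $A$ with $p<|A|\le p+q$ or correctly report that $G$ has a $k$-path.
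\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:list} to list the connected pockets $D$ with at most $q$ vertices. For each of them, compute the components of $G-N(D)$ that avoid $R$ and have at most $q$ vertices. If their total size exceeds $p$, collect them one by one until more than $p$ vertices are collected, and output their union. If this fails for every $D$, report a $k$-path.

We show that the search succeeds when $G$ has no $k$-path. By Theorem~\ref{thm:structure}, some pocket has more than $2^hp$ vertices. Let $B$ be an inclusion-wise minimal one, and pick $v\in B$. Consider the graph $G[N[B]]$ with the set $R'=N(B)\cup\{v\}$. Each of its pockets is a proper subset of $B$ and a pocket of $G$, so it has at most $2^hp$ vertices. Theorem~\ref{thm:structure}, applied to $G[N[B]]$ and $R'$, now gives $|B|\le q$.

The components of $G[B]$ are thus connected pockets with at most $q$ vertices. Their neighborhoods are among the at most $2^h$ subsets of $N(B)$. So some of them have the same neighborhood and total size more than $p$. The search succeeds when $D$ is one of these.
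\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $2\le k\le n$, and delete isolated vertices so that $n\le 2m$. Let $p=\mu(k,h)$ and $R=\emptyset$. While $|V(G)|>f(k+2^hp)$, run Lemma~\ref{lem:find}. If it reports a $k$-path, answer yes. Otherwise apply Lemma~\ref{lem:reduce} to the pocket $A$ that it returns, and delete the resulting vertex. This preserves the answer, because $|N(A)|\le h$ and so every path has at most $h+1\le 2h$ $A$-traverses. When the loop ends, pass the remaining instance to the oracle.

There are at most $n$ rounds. Each takes time $k^{\Oh(1)}nm$ and makes $k^{\Oh(1)}$ oracle calls of size $k^{\Oh(1)}$.
\end{proof}

\section{Excluding a topological minor}\label{sec:topological}

We now prove Theorem~\ref{thm:structure}, with the constants
\[
g=10^4(c+1)r\qquad\text{and}\qquad h=g^2+r.
\]
Throughout this section $G$, $k$, $p$, and $R$ satisfy the hypotheses of that theorem. Thus every pocket has at most $p$ vertices, and every cycle has fewer than $k$ vertices. Note that if $|S|\le h$, then any union of components of $G-S$ that avoid $R$ is a pocket.

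Call a cycle $C$ \emph{anchored} if there are $g^2$ disjoint $C$--$R$ paths. Most of the work goes into the following statement.

\begin{theorem}\label{thm:hit}
There is a set $X\supseteq R$ with $|X|\le |R|+|R|k^7\bigl(1+p(p+h)^h\bigr)$ that meets every anchored cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure} from Theorem~\ref{thm:hit}]
Take a depth-first search forest of $G-X$, and let $T_v$ be the set consisting of $v$ and its descendants. Every neighbor of $T_v$ is in $X$ or is an ancestor of $v$. Call $v$ \emph{big} if $T_v$ has at least $r$ neighbors in $X$. Ancestors of big vertices are big. The big vertices $v$ with no big child have disjoint sets $T_v$, so by Lemma~\ref{lem:sparse} there are at most $c|X|$ of them. Paths in the forest have fewer than $k$ vertices, so there are at most $ck|X|$ big vertices. Let $X'$ consist of $X$ and the big vertices. Every component of $G-X'$ is a set $T_v$ with $v$ not big.

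We claim that $|T_v|\le p+h$ if $v$ is not big. Let $U=N(T_v)\setminus X$. First we find a set of fewer than $g^2$ vertices that meets every path from $U$ to $R$. If $|U|\le1$, take $U$ itself. Otherwise let $u$ be the vertex of $U$ closest to the root. The tree path from $u$ to a neighbor of $u$ in $T_v$, together with the edge back to $u$, is a cycle that contains $U$ and avoids $X$. This cycle is not anchored, so Menger's theorem provides the set. Now add to it the fewer than $r$ neighbors of $T_v$ in $X$. The resulting set $S$ has at most $h$ vertices and meets every path from $T_v$ to $R$. Hence $T_v\setminus S$ is contained in a pocket, and the claim follows.

By Lemma~\ref{lem:sparse}, at most $c|X'|$ components of $G-X'$ have $r$ or more neighbors. Group the other components by their neighborhoods. There are at most $(|X'|+1)^r$ groups, and the union of each group is a pocket. Therefore
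\[
|V(G)|\le |X'|+c|X'|(p+h)+(|X'|+1)^r\,p .
\]
As $|X'|\le(1+ck)|X|$, this is bounded by a polynomial in $k+p+|R|$.
\end{proof}

\subsection{Links between greedy cycles}

Let $W\subseteq V(G)$ be arbitrary for now. The \emph{weight} of a subgraph is its number of vertices in $W$. A sequence of cycles $C_1,\dots,C_t$ is \emph{greedy} if each $C_j$ is a cycle of maximum weight in $G-(C_1\cup\dots\cup C_{j-1})$. We write $w_j$ for the weight of $C_j$, so $w_1\ge\dots\ge w_t$.

\begin{lemma}\label{lem:fewlinks}
Let $C_1,\dots,C_t$ be greedy with $w_t\ge3$, and let $\LL$ be a family of disjoint links between these cycles. Then
\[
|\LL|\le 2t+\sum_{j=1}^t(5w_j/w_t)^4 .
\]
\end{lemma}
\begin{proof}
Put $\ell=w_t$. For $0\le j\le t$, let $F_j$ be the union of $C_{j+1},\dots,C_t$ and of the members of $\LL$ with both ends on these cycles. Fix $j\ge1$. A \emph{leg} of a component $D$ of $F_j$ is a member of $\LL$ that joins $C_j$ to $D$, and its end on $C_j$ is a \emph{foot} of $D$. Distinct legs have distinct feet.

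Any two feet of $D$ are joined by a path, through $D$ and the two legs, whose interior has weight at least $\ell/2$. To see this, contract each cycle $C_i$ in $D$ to a vertex and take a path between the two feet. It visits at least one contracted cycle. Since the links are disjoint, it enters and leaves each such cycle at distinct vertices, and we route it along the heavier of the two arcs between them. Call the result an \emph{ear} of $D$. The interior of an ear avoids $C_1,\dots,C_j$, and ears of different components are disjoint.

Partition the vertices of $C_j$ into $s_j$ arcs, called \emph{segments}, each of weight less than $\ell/2$. The largest integer below $\ell/2$ is at least $\ell/4$, so we can do this with $s_j\le\lceil 4w_j/\ell\rceil\le5w_j/\ell$. The choice of $C_j$ has two consequences.

\begin{enumerate}
\item[(i)] \emph{No component has two feet in the same segment.} Otherwise, replace the part of the segment between the two feet by an ear. This loses weight less than $\ell/2$ and gains at least $\ell/2$, so it gives a cycle heavier than $C_j$ that avoids $C_1,\dots,C_{j-1}$.

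\item[(ii)] \emph{No two components $D,D'$ both have a foot in each of the same three segments.} Otherwise, orient $C_j$. In two of the three segments, the feet of $D$ and $D'$ come in the same order. So, up to swapping $D$ and $D'$, there are feet $a,b$ of $D$ and $a',b'$ of $D'$ in the cyclic order $a,a',b,b'$, with $a,a'$ in one segment and $b,b'$ in another. Follow $C_j$ forwards from $a'$ to $b$, an ear of $D$ from $b$ to $a$, then $C_j$ backwards from $a$ to $b'$, and an ear of $D'$ from $b'$ to $a'$. This cycle avoids $C_1,\dots,C_{j-1}$. Compared with $C_j$, it loses weight less than $\ell$ and gains at least $\ell$, again a contradiction.
\end{enumerate}

By (i), each component of $F_j$ has at most $s_j$ legs. By (i) and (ii), at most $s_j^3$ components have three or more legs. So if $d_j$ components of $F_j$ have a leg, then at most $2d_j+s_j^4$ members of $\LL$ join $C_j$ to a later cycle.

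Finally, passing from $F_j$ to $F_{j-1}$ changes the number of components by $1-d_j$. Since $F_t$ is empty, $F_0$ has $t-\sum_jd_j$ components, and so $\sum_jd_j\le t$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Packing heavy cycles}

Call a cycle \emph{heavy} if its weight is at least $g^2$.

\begin{lemma}\label{lem:pack}
Suppose that for every heavy cycle $C$ there are $g$ disjoint $C$--$R$ paths. Then any family of disjoint heavy cycles has at most $|R|k^6$ members.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_T$ be a greedy sequence of heavy cycles that cannot be extended. Its union has at most $kT$ vertices and meets every heavy cycle, so it suffices to prove $T\le|R|k^5$. Assume $T\ge1$, and choose $t\in\{1,\dots,T\}$ to maximize $t\,w_t^5$. Then
\[
T\le T\,w_T^5\le t\,w_t^5\le t\,k^5,
\]
so it suffices to prove $t\le|R|$.

For $j\le t$ we have $w_j/w_t\le(t/j)^{1/5}$, and therefore
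\[
\sum_{j=1}^t(w_j/w_t)^4\le t^{4/5}\int_0^t x^{-4/5}\,dx=5t .
\]
By Lemma~\ref{lem:fewlinks}, there are at most $2t+5^5t=3127t$ disjoint links between $C_1,\dots,C_t$. Take the set given by Theorem~\ref{thm:links} and add $R$ to it. We obtain a set $Y\supseteq R$ with $|Y|\le 6254t+|R|$ such that no component of $G-Y$ meets two of $C_1,\dots,C_t$.

For each $j\le t$, take $g$ disjoint $C_j$--$R$ paths and cut each of them off at its first vertex in $Y$. Divide $C_j$ into $g/r$ disjoint arcs, each containing the starting vertices of $r$ of these paths. This gives $tg/r$ disjoint arcs in total, of which at most $|Y|$ meet $Y$. Extend every other arc by its $r$ paths, leaving out their last vertices. Each extended arc is a connected set in $G-Y$ with at least $r$ neighbors in $Y$. Those coming from the same cycle are disjoint by construction, and those coming from different cycles lie in different components of $G-Y$. Lemma~\ref{lem:sparse} thus gives $tg/r-|Y|\le c|Y|$. By the choice of $g$, this says $10^4t\le|Y|$. Hence $10^4t\le6254t+|R|$, and $t\le|R|$.
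\end{proof}

It remains to choose $W$.

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Take an inclusion-wise maximal family $Q_1,\dots,Q_s$ of disjoint anchored cycles such that no connected pocket meets two of them. Let $X$ be the union of $R$, these cycles, and all connected pockets that meet one of them. An anchored cycle avoiding $X$ could be added to the family, so $X$ meets every anchored cycle. By Lemma~\ref{lem:list}, each vertex lies in at most $(p+h)^h$ connected pockets, so
\[
|X|\le|R|+sk\bigl(1+p(p+h)^h\bigr).
\]
We finish by showing $s\le|R|k^6$.

For each $i$, fix $g^2$ disjoint $Q_i$--$R$ paths and let $W_i$ be the set of their starting vertices. Put $W=W_1\cup\dots\cup W_s$. Every $Q_i$ is then heavy, so we only need to verify the hypothesis of Lemma~\ref{lem:pack}.

Let $C$ be a cycle that does not have $g$ disjoint paths to $R$. By Menger's theorem, a set $S$ of at most $g-1$ vertices meets every path from $C$ to $R$. The set $V(C)\setminus S$ is covered by at most $g-1$ components of $G-S$, none of which meets $R$. Each such component $D$ is a connected pocket, so it meets at most one cycle $Q_i$. Moreover $|D\cap W_i|\le|S|$, because the vertices of $D\cap W_i$ have disjoint paths to $R$ and each of these paths meets $S$. So the weight of $C$ is at most $(g-1)+(g-1)^2<g^2$, and $C$ is not heavy.
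\end{proof}

\section{Adding a modulator}\label{sec:modulator}

A pocket $A$ of $G-M$ may have many neighbors in $M$, so a path may have many $A$-traverses. We get around this by finding many disjoint pockets and keeping some of them in reserve.

\begin{proof}[Proof of Theorem~\ref{thm:modulator}]
We may assume $k\le n$. Let $p=\mu(k,|M|+h)$, let $q$ be as in Lemma~\ref{lem:find}, and let $t=k^2(|M|+1)^2+1$. These numbers are polynomial in $k+|M|$. If $G-M$ has at most $f(k+2^hp+t(p+q))$ vertices, pass the instance to the oracle.

Otherwise, apply Lemma~\ref{lem:find} to $G-M$ $t$ times, each time letting $R$ be the union of the pockets found so far. If it reports a $k$-path, answer yes. If not, we obtain disjoint sets $A_1,\dots,A_t\subseteq V(G)\setminus M$ with $p<|A_i|\le p+q$, each with at most $h$ neighbors outside $M$.

There are at most $k(|M|+1)^2$ patterns $(j;E)$ with $j\le k$ and a single set $E\subseteq M$. For each of them, ask the oracle in which sets $A_i$ it is realizable in $G$. Mark $k$ of these sets for this pattern, or all of them if there are fewer than $k$. At most $t-1$ sets are marked, so some $A\in\{A_1,\dots,A_t\}$ is unmarked.

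Suppose that $G$ has a $k$-path, and let $P$ be one with the fewest vertices in $A$. We claim that every $A$-traverse $Q$ of $P$ has an end in $N(A)\setminus M$. If not, then $Q$ realizes in $A$ a pattern $(j;E)$ with $E\subseteq M$. Since $A$ is unmarked, $k$ other sets were marked for this pattern. As $P$ has at most $k-1$ vertices outside $A$, it avoids one of them. Replacing $Q$ by a realization of $(j;E)$ in that set gives a $k$-path with fewer vertices in $A$, a contradiction.

Each of the at most $h$ vertices of $N(A)\setminus M$ is an end of at most two traverses, so $P$ has at most $2h$ $A$-traverses. Hence Lemma~\ref{lem:reduce}, with $d=|M|+h$, finds a vertex of $A$ whose deletion preserves the answer. We delete it and repeat. There are at most $n$ rounds, each takes polynomial time, and every query has size polynomial in $k+|M|$.
\end{proof}

\section{Conclusions}

We obtained the Turing kernels of~\cite{JPW} from a greedy choice of cycles and a depth-first search, with no structure theorem and no earlier circumference bound.

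We did not try to keep $f$ small, but two standard refinements make its degree independent of $H$. First, add a vertex $\rho$ adjacent to all of $R$, and let $v\in V(G)\setminus R$. Among the components containing $v$ that arise from separating $v$ from $\rho$ by at most $h$ other vertices, at most $4^h$ are inclusion-wise maximal; this is the bound on important separators~\cite{Marx,CLL}. These components are pockets, and they cover every connected pocket containing $v$. So the term $p(p+h)^h$ in Theorem~\ref{thm:hit} can be replaced by $4^hp$. Second, the components of $G-X'$ have only $\Oh_H(|X'|+1)$ distinct neighborhoods. Indeed, run the proof of Lemma~\ref{lem:sparse} on them with $Y=X'$, skipping any component whose neighborhood is already a clique of $J$. At most $c|X'|$ components are not skipped, and $J$, being $2c$-degenerate, has at most $1+4^c|X'|$ cliques.

With these changes the bound in Theorem~\ref{thm:structure} becomes $\Oh_H((|R|+1)k^8p^2)$. Since $\mu(k,h)=\Oh_H(k^2)$, all queries in Theorem~\ref{thm:main}, before their translation to \kPath, then concern graphs on $\Oh_H(k^{12})$ vertices. The corresponding bounds in~\cite{JPW} are $\Oh_H(k^{24})$ for an excluded minor and $k^{\Oh_H(1)}$ for an excluded topological minor.

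Lemma~\ref{lem:fewlinks} holds in every graph. Can it be combined with a different reduction rule to give polynomial Turing kernels on dense classes, where Lemma~\ref{lem:sparse} fails?

\begin{thebibliography}{99}

\bibitem{Bodlaender}
H.~L. Bodlaender.
On linear time minor tests with depth-first search.
\emph{J. Algorithms}, 14:1--23, 1993.

\bibitem{CYZ}
G.~Chen, X.~Yu, and W.~Zang.
The circumference of a graph with no $K_{3,t}$-minor, II.
\emph{J. Combin. Theory Ser. B}, 102:1211--1240, 2012.

\bibitem{CLL}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55:1--13, 2009.

\bibitem{CGGGLS}
M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, and P.~Seymour.
Packing non-zero $A$-paths in group-labelled graphs.
\emph{Combinatorica}, 26:521--532, 2006.

\bibitem{CLPPS}
M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
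Minimum bisection is fixed parameter tractable.
In \emph{Proc. 46th STOC}, pages 323--332, 2014.

\bibitem{FV}
F.~V. Fomin and Y.~Villanger.
Treewidth computation and extremal combinatorics.
\emph{Combinatorica}, 32:289--308, 2012.

\bibitem{GJT}
M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\emph{SIAM J. Comput.}, 5:704--714, 1976.

\bibitem{GM}
M.~Grohe and D.~Marx.
Structure theorem and isomorphism test for graphs with excluded topological subgraphs.
\emph{SIAM J. Comput.}, 44:114--159, 2015.

\bibitem{HKSWW}
D.~Hermelin, S.~Kratsch, K.~So{\l}tys, M.~Wahlstr\"om, and X.~Wu.
A completeness theory for polynomial (Turing) kernelization.
\emph{Algorithmica}, 71:702--730, 2015.

\bibitem{Jansen}
B.~M.~P. Jansen.
Turing kernelization for finding long paths and cycles in restricted graph classes.
\emph{J. Comput. Syst. Sci.}, 85:18--37, 2017.

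\bibitem{JPW}
B.~M.~P. Jansen, M.~Pilipczuk, and M.~Wrochna.
Turing kernelization for finding long paths in graph classes excluding a topological minor.
\emph{Algorithmica}, 81:3936--3967, 2019. We refer to the version arXiv:1707.01797.

\bibitem{Kim}
E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar.
Linear kernels and single-exponential algorithms via protrusion decompositions.
\emph{ACM Trans. Algorithms}, 12(2):21:1--21:41, 2016.

\bibitem{Mader67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{Mader78}
W.~Mader.
\"Uber die Maximalzahl kreuzungsfreier $H$-Wege.
\emph{Arch. Math.}, 31:387--402, 1978.

\bibitem{Marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theor. Comput. Sci.}, 351:394--406, 2006.

\bibitem{RS5}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
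\emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem{RS17}
N.~Robertson and P.~D. Seymour.
Graph minors. XVII. Taming a vortex.
\emph{J. Combin. Theory Ser. B}, 77:162--210, 1999.

\bibitem{Schrijver}
A.~Schrijver.
A short proof of Mader's $\mathcal S$-paths theorem.
\emph{J. Combin. Theory Ser. B}, 82:319--321, 2001.

\bibitem{SV}
L.~Segal and J.~Verstraete.
Polynomial length cycles in tough graphs.
arXiv:2609.16398, 2026.

\bibitem{Shan}
S.~Shan.
\emph{Homeomorphically Irreducible Spanning Trees, Halin Graphs, and Long Cycles in 3-connected Graphs with Bounded Maximum Degrees}.
PhD thesis, Georgia State University, 2015.

\end{thebibliography}

\end{document}
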